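# A short proof that Ricci flows with surgery subconverge to a singular Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Kleiner–Lott convergence theorem for three-dimensional Ricci flows with surgery, including the continuity of volume in the limit. The limit is constructed by the usual pointed compactness theorem and a minimum principle for R + t. Volume is controlled by one monotone weighted integral. Neck stability and the finiteness of bad worldlines are not needed.

## 1. The theorem

All manifolds are orientable. A *Ricci flow spacetime* (𝓜, t, ∂_t, g) consists of:

- a 4-manifold 𝓜 and a submersion t: 𝓜 → [0,∞) with ∂𝓜 = {t = 0};
- a vector field ∂_t with ∂_t t = 1, whose integral curves are called *worldlines*;
- a metric g on ker dt with 𝓛_{∂_t} g = −2 Ric(g).

We extend g by g(∂_t, ·) = 0. Unless stated otherwise, curvature, balls and volume refer to the time slices 𝓜_t.

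Ricci flows with surgery are those of Perelman [P2], [KLn, §§68–80], with fixed parameters ε, r(t), κ(t) and a nonincreasing surgery parameter δ(t). Such a flow becomes a spacetime when we omit, at each singular time, the closed sets of removed and added points. An initial metric is *normalized* if the eigenvalues of its curvature operator lie in [−1,1] and its unit balls have at least half the Euclidean volume. For spacetimes 𝓜^j put

K_j(T,A) = {x ∈ 𝓜^j : t(x) ≤ T, R(x) ≤ A},  𝒱_j(t) = vol(𝓜^j_t).

**Theorem** (Kleiner–Lott [KL1, Theorem 1.3]). *Let 𝓜^j be three-dimensional Ricci flows with surgery whose initial conditions are compact, normalized, and lie in a compact family in the smooth topology. Suppose δ_j(0) → 0. After passing to a subsequence, there are a Ricci flow spacetime 𝓜^∞ and diffeomorphisms Φ^j: U_j → V_j such that:*

1. *U_j ⊂ 𝓜^j and V_j ⊂ 𝓜^∞ are open.*
2. *For all T and A, we have K_j(T,A) ⊂ U_j and K_∞(T,A) ⊂ V_j for large j.*
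3. *Φ^j preserves time, and the pushforwards of ∂_t and g_j converge smoothly on compact sets to ∂_t and g_∞.*
4. *𝒱_∞ is finite and continuous, and 𝒱_j → 𝒱_∞ uniformly on compact intervals.*

*Furthermore:*

- (a) *R is bounded below and proper on 𝓜^∞ ∩ {t ≤ T}, for every T.*
- (b) *𝓜^∞ satisfies the Hamilton–Ivey pinching condition.*
- (c) *𝓜^∞ is κ-noncollapsed below scale ε and satisfies the r-canonical neighborhood assumption.*

Conditions (a)–(c) say that 𝓜^∞ is a *singular Ricci flow*. With a fixed initial condition, the theorem therefore gives a singular Ricci flow starting from any compact 3-manifold, scaled to be normalized [KL1, Theorem 1.1].

As in [KL1], condition (c) is obtained by passing to the limit. The definition of a canonical neighborhood contains strict inequalities, and for singular flows it omits the standard-solution model. The appendix checks these formal points, using the usual freedom to take r small.

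### Previous work

The only proof I know is that of [KL1]. It has three main parts.

- A compactness theory for spacetimes governed by a control function (§2 there).
- An iteration through κ-solution models, which joins points of bounded curvature to the initial slice (§3).
- A proof that 𝒱_∞ is continuous (§§5–7). This uses the finiteness of bad worldlines, which rests on a neck stability theorem proved with reduced distance and asymptotic solitons.

Later work builds on the theorem. Kleiner and Lott proved Hölder continuity of the volume [KL2]. Bamler and Kleiner proved uniqueness of the limit [BK]. Lai treated noncompact initial data [La], and Li studied metric convergence of time slices [Li].

### What is new

The statement is Kleiner and Lott's. The contribution here is to replace each of the three parts.

- We use the graph metric g + dt² + dR². Ordinary pointed compactness then gives the limit, the exhaustion property and properness together.
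- Points of bounded curvature stay near the initial slice because (∂_t − Δ)(R + t) ≥ 1. No model geometry is needed (Lemma 2).
- A weighted volume is monotone through surgery (Lemma 3). A cutoff then exhibits 𝒱_∞ as a uniform limit of smooth functions. This replaces the use of §§5–7 of [KL1].

No result of [KL1] or of the later papers is used. We do not reprove the separate theorem on bad worldlines.

Graph metrics are a classical device for completeness [G]. Lemma 2 uses the perturbed-minimum idea of Omori and Ekeland [O, E]. The weight in Lemma 3 comes from the Jacobian estimate in [KL1, §3], and the correction that makes the comparison maps preserve time is the one in [KL1, §2].

## 2. What we use

We use the following standard properties of Ricci flow with surgery [P2, §§3–5], [KLn, §§67–73, 77].

**(P1) Structure.** The singular times are locally finite, and between them the flow is a smooth Ricci flow on a compact manifold. At a singular time, the metrics converge smoothly on compact subsets of the open set Ω of points where R stays bounded. Surgery discards part of Ω and attaches caps to the rest.

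**(P2) Pinching.** We have R ≥ −3. If the least eigenvalue −ν of the curvature operator has ν ≥ 1/(1+t), then

R ≥ ν(log ν + log(1+t) − 3).

In particular, an upper bound for R bounds |Rm|.

**(P3) Canonical neighborhoods.** A point x with R(x) ≥ r(t)⁻² has a canonical neighborhood: a strong ε-neck, an ε-cap, or a closed positively curved component. Its radius is at most a fixed multiple of R(x)^{−1/2}, and R is comparable to R(x) on it. At such a point

|∇R| ≤ ηR^{3/2},  |∂_t R| ≤ ηR²,  (2.1)

where η ≥ 1 is universal.

**(P4) Surgery.** There is a fixed c ∈ (0,1) with the following property. At a singular time t, write δ = δ(t), and let h ≤ δ be the surgery scale.

- All removed points of Ω, and all added points, have R ≥ cδ⁻².
- Each cap has R ≤ c⁻¹h⁻² and volume at most c⁻¹h³.
- Each cap corresponds to a discarded half-neck with R ≥ ch⁻² and volume at least cδ⁻¹h³. These half-necks are disjoint.

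**(P5) Noncollapsing.** Let ρ < ε. Suppose B(x,ρ) has compact closure and its worldlines extend backward for time ρ², with |Rm| ≤ ρ⁻² on them. Then vol B(x,ρ) ≥ κ(t(x))ρ³.

Until §6 we use only (P1), (P2), (P4) and (2.1).

We also use Shi's estimates [KLn, Appendix D]: a curvature bound on a relatively compact backward parabolic neighborhood bounds all derivatives of curvature at its center. By normalization, there is a universal τ > 0 such that the flows are smooth on [0,2τ] with universally bounded curvature. Since the initial data lie in a compact family, all derivatives of curvature are bounded there uniformly in j.

Finally we use the usual compactness theorem [H], [MT, §5.1].

**Pointed compactness.** *Let (N_j, G_j, p_j) be pointed Riemannian manifolds of a fixed dimension, without boundary, with injectivity radius at p_j bounded below. Suppose that for each D and all large j, the ball B(p_j,D) has compact closure and |∇^k Rm| ≤ C(k,D) on it. Then, along a subsequence, there are a complete connected (N,G,p), an exhaustion of N by open sets W_j, and open embeddings Ψ_j: (W_j,p) → (N_j,p_j) under which the pullbacks of G_j converge smoothly to G on compact sets.*

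The initial manifolds have boundedly many components, of bounded diameter and volume. Different components evolve separately, so we may assume that each 𝓜^j_0 is connected. Constants C are independent of j, and all estimates are asserted for sufficiently large j.

## 3. Regions of bounded curvature

Fix T and A. We may enlarge A, so assume A ≥ r(T)⁻². Put σ = min{τ, η⁻¹(A+2)⁻²}. Integrating (2.1) where A ≤ R ≤ A+2 gives the following.

**(∗)** If x ∈ K_j(T,A), then R ≤ A+1 on B(x,σ). Also R ≤ A+2 on the worldlines through this ball, at times in [0,T] within σ of t(x).

**Lemma 1.** *For large j, the set K_j(T,A) is compact, and |∇^k Rm| ≤ C(k,T,A) on it for every k.*

*Proof.* Take a sequence (x_i,t_i) in K_j(T,A). After passing to a subsequence, it lies in one smooth piece M × [b₀,b₁] of the flow and converges there to some (x,t).

Suppose t = b₁ is a singular time. For each fixed s < b₁ close to b₁, (∗) gives R(x_i,s) ≤ A+2 for large i. Hence R(x,s) ≤ A+2, and so x ∈ Ω.

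In every case, therefore, R(x,t) is defined and is at most A. If cδ_j(0)⁻² > A, then (P4) shows that (x,t) is neither removed nor added. Thus it belongs to K_j(T,A), which proves compactness.

The derivative bounds are known for t ≤ τ. For t > τ, combine (∗) with the compactness of K_j(T,A+2). The ball B(x,σ) has compact closure, and its worldlines extend backward for time σ with R ≤ A+2. Now apply (P2) and Shi's estimates. ∎

### The graph metric

To remove the boundary, let

N_j = (𝓜^j_0 × (−∞,0]) ∪ 𝓜^j,

with t and ∂_t extended in the obvious way. The region {t ≤ 2τ} is a product. Fix a smooth function ζ(t) ∈ [0,1] that is 0 for t ≤ τ/2 and 1 for t ≥ τ. Define

G_j = dt² + ζ(g_j + dR²) + (1−ζ)g_j(0).

This metric has two properties.

**(G1)** On {t ≤ 0} ∪ K_j(T,A), the tensors Rm(G_j), dt and ∂_t are uniformly bounded with respect to G_j, together with all their covariant derivatives. On K_j(T,A) the same holds for g_j, and G_j is uniformly equivalent to g_j + dt².

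To check this at a point with t ≥ τ, use normal coordinates in its time slice, extended along worldlines. Lemma 1 and the Ricci flow equation bound all partial derivatives of g_j and R at that point. For t ≤ τ, use normal coordinates of g_j(0).

**(G2)** Choose p_j ∈ 𝓜^j_0, and let C₀ bound R on {0 ≤ t ≤ τ}. Then

B_{G_j}(p_j,D) ⊂ {−D ≤ t ≤ 0} ∪ K_j(D, C₀+D).

Indeed |dt| ≤ 1 everywhere, and |dR| ≤ 1 where t ≥ τ, both norms being taken in G_j.

So bounded G_j-balls have bounded time and curvature. The next lemma is the converse.

**Lemma 2.** *There is L = L(T,A) such that, for large j, every x ∈ K_j(T,A) lies within G_j-distance L of 𝓜^j_0.*

*Proof.* Let d be the distance of G_j, and put u = R + t. Then

(∂_t − Δ)u = 1 + 2|Ric|² ≥ 1.  (3.1)

For small λ > 0, consider f = u + λd(x,·) on 𝓜^j ∩ {t ≤ T}. The set {f ≤ f(x)} is a closed subset of the compact set K_j(T,A+T). Hence f attains its minimum at a point q of that set. Since u(q) ≥ −3,

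d(x,q) ≤ (A+T+3)/λ.  (3.2)

Minimality and the triangle inequality give

u(q′) ≥ u(q) − λd(q,q′)  whenever 0 ≤ t(q′) ≤ T.  (3.3)

Suppose t(q) > 0. The constants below do not depend on λ. Applying (3.3) along the backward worldline of q, and using (G1), we get

∂_t u(q) ≤ Cλ.

Let γ be a unit-speed geodesic in the time slice, with γ(0) = q. By (∗) and Lemma 1, applied with A+T in place of A, it exists on an interval of uniform size, on which |(u∘γ)‴| ≤ C. For small s > 0, (3.3) and Taylor's formula give

−Cλs ≤ u(γ(s)) + u(γ(−s)) − 2u(q) ≤ s² ∇²u(γ′(0),γ′(0)) + Cs³.

Take s = √λ and sum over an orthonormal basis. This gives Δu(q) ≥ −C√λ. Therefore (∂_t − Δ)u(q) ≤ C√λ, which contradicts (3.1) if λ = λ(T,A) is small enough.

For this λ we must have t(q) = 0, and (3.2) proves the lemma. ∎

## 4. The limit: proof of (1)–(3) and (a)

Near p_j, the metric G_j is the product g_j(0) + dt², so the injectivity radius at p_j is bounded below. By Lemma 1, (G1) and (G2), pointed compactness applies. We obtain a complete (N,G,p) and embeddings Ψ_j: W_j → N_j.

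By (G1), (G2) and Arzelà–Ascoli, we may assume that the pullbacks of the time functions and time vector fields converge smoothly on compact sets. Call the limits t and ∂_t. Then ∂_t t = 1.

Next we make Ψ_j preserve time. Let φ_s be the local flow of ∂_t on N, and put

F_j(x) = φ_{t(Ψ_j(x)) − t(x)}(x).

Then F_j → id smoothly on compact sets, F_j(p) = p, and t∘F_j = t∘Ψ_j. On any fixed relatively compact open set, F_j⁻¹ is defined for large j and also converges smoothly to the identity. Replace Ψ_j by Ψ_j∘F_j⁻¹, and W_j by a sufficiently slowly growing exhaustion. Now Ψ_j preserves time, and all the convergence statements still hold.

Define

𝓜^∞ = {t ≥ 0} ⊂ N,  V_j = W_j ∩ 𝓜^∞,  U_j = Ψ_j(V_j),  Φ^j = Ψ_j⁻¹ on U_j.

The sets V_j and U_j = Ψ_j(W_j) ∩ 𝓜^j are open in their spacetimes. By (G1), a subsequence of the pullbacks of g_j converges smoothly on compact subsets of 𝓜^∞, up to the boundary. The limit g_∞ is positive definite on ker dt, again by (G1). The Ricci flow equation and the bound R ≥ −3 pass to the limit. This proves (1) and (3).

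By Lemma 2 and the initial diameter bound, there is D = D(T,A) such that, for large j,

K_j(T,A) ⊂ B_{G_j}(p_j,D) ⊂ Ψ_j(B_G(p,2D)).  (4.1)

The second inclusion holds because a curve from p_j that leaves the last set has length at least (2 − o(1))D.

If x ∈ K_∞(T,A), then Ψ_j(x) ∈ K_j(T,A+1) for large j. By (4.1) and the injectivity of Ψ_j, we get x ∈ B_G(p, 2D(T,A+1)). Thus K_∞(T,A) is closed and bounded in the complete manifold N, hence compact. This proves (a) and the second inclusion in (2). The first inclusion in (2) follows from (4.1).

## 5. Volume: proof of (4)

Fix T, and put

α = 1/η,  a = max{3, r(T)⁻²},  w = max{R,a}^α.

**Lemma 3.** *For large j and all t ≤ T,*

∫_{𝓜^j_t} w dv ≤ e^{3t} a^α 𝒱_j(0).

*Proof.* Between singular times, w is locally Lipschitz along each worldline, and ∂_t dv = −R dv. Where R > a, (2.1) gives

∂_t(w dv) = (α ∂_tR/R − R) w dv ≤ 0.

At almost every time at which R ≤ a, we have ∂_t w = 0, so

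∂_t(w dv) = −Rw dv ≤ 3w dv.

Hence the density e^{−3t} w dv is nonincreasing along worldlines. On Ω this remains true up to the singular time.

Now consider a surgery. For large j we have c⁻¹h⁻² ≥ a. By (P4), each cap adds at most c^{−1−α}h^{3−2α} to ∫w dv, while discarding its half-neck subtracts at least c^{1+α}δ⁻¹h^{3−2α}. So surgery does not increase the integral once δ_j(0) ≤ c^{2+2α}.

Initially w = a^α. The lemma follows by induction over the singular times. At a singular time the bound holds on Ω, on its retained part, and on the postsurgery manifold alike. ∎

By smooth convergence on compact subsets of each slice, ∫w dv ≤ C holds on 𝓜^∞_t as well, for t ≤ T.

Choose a smooth χ: ℝ → [0,1] that is 1 on (−∞,1] and 0 on [2,∞). For A ≥ a define

𝒱_j^A(t) = ∫_{𝓜^j_t} χ(R/A) dv.

For all large j, and for j = ∞, we have

0 ≤ 𝒱_j(t) − 𝒱_j^A(t) ≤ vol(𝓜^j_t ∩ {R ≥ A}) ≤ CA^{−α}  (t ≤ T).  (5.1)

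By (a), the function χ(R/A) has compact support in 𝓜^∞ ∩ {t ≤ T}. So 𝒱_∞^A is smooth on [0,T]. By (5.1), 𝒱_∞ is the uniform limit of these functions as A → ∞. It is therefore finite and continuous.

For fixed A, (4.1) shows that Φ^j carries the support of χ(R/A) in {t ≤ T} into one fixed compact set. On that set, the integrands and volume densities converge uniformly. Hence 𝒱_j^A → 𝒱_∞^A uniformly on [0,T], and (5.1) gives

limsup_{j→∞} sup_{[0,T]} |𝒱_j − 𝒱_∞| ≤ CA^{−α}.

Letting A → ∞ proves (4).

**Remark.** For these limits, the same cutoff recovers the Hölder estimate of [KL2]. By (2.1), for A > a,

|d𝒱_∞^A/dt| = |∫(A⁻¹χ′(R/A)∂_tR − Rχ(R/A)) dv| ≤ CA^{1−α}∫w dv ≤ CA^{1−α}.

Combining this with (5.1), and taking A = |t−s|⁻¹ for small |t−s|, gives |𝒱_∞(t) − 𝒱_∞(s)| ≤ C|t−s|^α.

## 6. Inherited conditions: proof of (b) and (c)

The pinching condition is closed, since at the threshold ν = 1/(1+t) it is the trivial inequality R ≥ −3ν. This proves (b).

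Suppose x ∈ 𝓜^∞ and ρ satisfy the hypotheses of (P5). Fix ρ′ < ρ″ < ρ. For large j,

B(Ψ_j(x),ρ′) ⊂ Ψ_j(B(x,ρ″)).

By (3) and the continuous dependence of integral curves on the vector field, the ball on the left satisfies the hypotheses of (P5) at scale ρ′. Passing to the limit gives vol B(x,ρ) ≥ κ(t(x))(ρ′)³. Letting ρ′ → ρ proves noncollapsing.

Finally, suppose R(x) > r(t(x))⁻². For large j, the point Ψ_j(x) has a canonical neighborhood. By (P3), these neighborhoods lie in K_j(T,A) for fixed T and A. In the case of a strong neck, so does its backward evolution. By (4.1) and (3), the maps Φ^j carry them into a fixed compact subset of 𝓜^∞, with errors tending to zero in every C^k norm. Thus x has a canonical neighborhood with constants arbitrarily close to the given ones, and (2.1) holds at x.

This gives (c) up to an arbitrarily small loss in the constants. The appendix removes the loss, and the theorem follows. ∎

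## Appendix. The strict form of (c)

Replacing r by a smaller positive decreasing function preserves (P1)–(P5) for the same flows. This freedom is also part of the conventions of [KL1, A.9]. We show that r can be fixed, independently of the sequence, so that every limit satisfies the canonical neighborhood assumption with the exact constants and with no standard-solution caps.

The argument is Perelman's blow-up argument [P1, §12.1]. For the backward continuation, compare Brendle [B]. We use three facts that enter the construction of Ricci flow with surgery.

- **(F1)** Given T and D, there is Λ such that, if t(q) ≤ T, Q ≥ Λ and R(q) ≤ Q, then R ≤ ΛQ on B(q,DQ^{−1/2}) ([P2, §4.2], [KLn, Lemma 70.2]). This holds in flows with surgery. Transporting paths by Ψ_j gives it in our limits, with a larger Λ.
- **(F2)** A complete noncompact 3-manifold of nonnegative sectional curvature does not contain 2ε-necks of arbitrarily small radius, for Perelman's small ε [CZ, Proposition 2.2].
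- **(F3)** If pointed flows converge smoothly to a κ-solution, their base points eventually have canonical neighborhoods in the strict sense, modelled on that solution ([P2, §1.5], [KLn, Lemma 59.7 and §69]).

It suffices to show that, for each T, all points of limit flows with t ≤ T and R sufficiently large have such neighborhoods. Suppose instead that p_i are counterexamples, possibly in different limit flows, with R(p_i) → ∞.

Rescale and shift time so that R(p_i) = 1 and t(p_i) = 0, and consider only times t ≤ 0. The original times exceeded τ, so the initial times now tend to −∞. For large i, properness and (2.1) give the following on bounded time intervals.

**(W)** If R(q) ≤ Q and Q ≥ 1, the worldline of q exists, with R ≤ 2Q, for time 1/(2ηQ) in either direction (stopping at time 0).

We also have a bound on time slices.

**(S)** If the points q_i lie at a fixed time and R(q_i) is bounded, then along a subsequence there is Q such that, for every D, we have R ≤ Q on B(q_i,D) for large i.

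Indeed, by (F1), (W), Shi's estimates and noncollapsing, the slices pointed at q_i subconverge to a complete manifold. By pinching it has nonnegative curvature. If its curvature were unbounded, it would be noncompact. The necks and caps from §6 would then give arbitrarily small 2ε-necks in it, contradicting (F2). This proves (S).

Let m_i(D,S) be the supremum of R on the worldlines through B(p_i,D), at times in [−S,0]. When it is finite, properness implies that these worldlines reach time −S. Pass to a subsequence so that m_i(D,S) → m(D,S) ∈ [1,∞] for all positive rationals D and S.

Call S *good* if sup_D m(D,S) < ∞. Passing to further subsequences does not affect this property. By (S) and (W), some S > 0 is good. Let S₀ be the supremum of the good values. Hamilton's compactness theorem, in its local form [KLn, Appendix E], gives a complete limit flow on (−S₀,0]. Its curvature is nonnegative and is bounded on compact time intervals.

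Suppose S₀ < ∞. By the maximum principle, inf R ≤ 1 on each slice of the limit. Choose a point (y,t₁) of the limit with R < 2 and t₁ + S₀ < 1/(4η). By (W), the worldlines approximating y reach time −S₀ at points q_i with R ≤ 4. Apply (S) to these points, and enlarge Q so that θ = 1/(2ηQ) < S₀. By (W), for every D′ and large i,

R ≤ 2Q on the worldlines through B(q_i,D′), for |t + S₀| ≤ θ.  (A.1)

Fix D. At time −S₀+θ, the worldlines through B(p_i,D) lie within a bounded distance of the worldline of q_i, by convergence to the limit flow. The metric distortion in the region (A.1) is bounded independently of D′. Hence, if D′ is large, all these worldlines pass through B(q_i,D′).

Since Q does not depend on D, every rational S in (S₀, S₀+θ) is good. This is a contradiction.

So S₀ = ∞. The limit flow is ancient, nonflat and κ(T)-noncollapsed at all scales, so it is a κ-solution. Now (F3) contradicts the choice of the p_i. ∎
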